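# An elementary proof of the MaxCut bound for graphs with a forbidden odd cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glock, Janzer and Sudakov proved that, for odd $r$, every $C_r$-free graph with $m$ edges has a cut of size $m/2+\Omega_r(m^{(r+1)/(r+2)})$, and that this is tight. We give a short, self-contained proof. The lower bound comes from maximising one function over a cube and applying the Cauchy–Schwarz inequality to independent sets. It needs no semidefinite programming, theta function, trace estimates or case distinction by degrees.

## 1. Introduction

The *surplus* $\operatorname{sp}(G)$ of a graph $G$ with $m$ edges is the size of its largest cut minus $m/2$. We prove the main theorem of Glock, Janzer and Sudakov [GJS, Theorem 1.1], with an explicit constant.

**Theorem.** *Let $r\ge 3$ be odd. Every $C_r$-free graph $G$ with $m$ edges satisfies*
$$\operatorname{sp}(G)\ \ge\ \frac{m^{(r+1)/(r+2)}}{8(r-2)}.$$
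*Conversely, for every $m$ there is a $C_r$-free graph with $m$ edges and surplus $O_r(m^{(r+1)/(r+2)})$.*

### Previous work

Alon [A2] settled the case $r=3$. Alon, Krivelevich and Sudakov [AKS] proved the corresponding lower bound for even $r$ and conjectured it for odd $r$. After partial results of Zeng and Hou [ZH] and of Fox, Himwich and Mani [FHM], the conjecture was proved in [GJS]. That proof combines regularisation, dyadic path counting, semidefinite programming and neighbourhood sampling. Tightness follows from constructions of Alon [A1] and of Alon and Kahale [AK].

The simplest previous proof that we know is due to Balla, Janzer and Sudakov [BJS]. Including the results it quotes, it has five ingredients:

1. Goemans–Williamson hyperplane rounding [GW], which bounds the surplus in terms of the theta function $\vartheta(\overline G)$.
2. The duality between the minimisation and maximisation formulas for $\vartheta$ [L].
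3. A split into vertices of low and high degree, with a Gram matrix estimate for the low-degree part.
4. For the high-degree part, the bound $\vartheta(\overline G)=O(rn^{1/r})$ for $n$-vertex $C_r$-free graphs. Balla, Letzter and Sudakov [BLS] proved this by estimating the trace of the $r$th power of a Gram matrix.
5. A colouring lemma of Erdős, Faudree, Rousseau and Schelp [EFRS], which is used in the proof of ingredient 4.

### What is new

The contribution of this paper is the proof of the lower bound. We keep ingredient 5 and prove it in full as Lemma 3. We replace ingredients 1–4 by two short lemmas.

Write $A_H$ for the adjacency matrix of a graph $H$, and $D_H$ for the diagonal matrix of its degrees.

- Lemma 1 shows that every graph with surplus less than $\varepsilon m/4$ has an induced subgraph $H$, with at least one edge, for which $A_H+\varepsilon D_H$ is positive semidefinite.
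- Lemma 2 shows that if $H$ is also locally colourable with few colours, then independent sets grow by a factor of order $\varepsilon^{-2}$ at each step away from a vertex. This forces $H$ to have many edges.

The closest earlier result to Lemma 1 is due to Janzer, Tomon and Yip [JTY, Theorem 1.8]. They show that if every induced subgraph on at least $n'$ of the $n$ vertices has least eigenvalue at most $-\lambda$, then $\operatorname{sp}(G)\ge (n-n')\lambda/4$. Their proof also perturbs the free coordinates of an extremal point in a cube. The new feature of Lemma 1 is a potential that lives on the edges of a variable induced subgraph. It gives a bound in terms of $m$, normalised by the degrees of $H$ itself, so irregular graphs need no special treatment. Normalised least eigenvalues of induced subgraphs were used earlier in Trevisan's MaxCut algorithm [T].

## 2. The lower bound

**Lemma 1.** *Let $G=(V,E)$ have $m$ edges, let $\varepsilon>0$, and suppose that $\operatorname{sp}(G)<\varepsilon m/4$. Then $G$ has an induced subgraph $H$ with at least one edge such that $A_H+\varepsilon D_H$ is positive semidefinite.*

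*Proof.* For $x\in[-1,1]^V$ and $U\subseteq V$, put
$$\Phi(x,U)=\varepsilon\sum_{uv\in E(G[U])}\bigl(1-x_u^2-x_v^2\bigr)\;-\;2\sum_{uv\in E}x_ux_v .$$
Choose $(x,U)$ maximising $\Phi$, with $|U|$ as small as possible among all maximisers. Let $H=G[U]$.

Put each vertex $u$ on the first side of a cut independently with probability $(1+x_u)/2$. An edge $uv$ is then cut with probability $(1-x_ux_v)/2$. Hence
$$-2\sum_{uv\in E}x_ux_v\ \le\ 4\operatorname{sp}(G)\ <\ \varepsilon m\ =\ \Phi(0,V)\ \le\ \Phi(x,U).$$
So the first sum in $\Phi(x,U)$ is positive, and $H$ has an edge.

Every $u\in U$ has $|x_u|<1$. Otherwise all terms of the first sum that involve $u$ would be at most $0$, and removing $u$ from $U$ would not decrease $\Phi$.

Now take any $f\in\mathbb R^U$, extended by zero to $V$. For small $|t|$, the point $x+tf$ lies in the cube. So the polynomial $t\mapsto\Phi(x+tf,U)$, of degree at most two, has a local maximum at $0$. Its coefficient of $t^2$ is therefore at most $0$. This coefficient is
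$$-\varepsilon\sum_{uv\in E(H)}(f_u^2+f_v^2)-2\sum_{uv\in E(H)}f_uf_v\ =\ -f^{\mathsf T}(A_H+\varepsilon D_H)f. \qquad\blacksquare$$

A *ball of radius $\ell$* is the subgraph induced by the vertices within distance $\ell$ of a given vertex.

**Lemma 2.** *Let $\ell\ge1$ and $k\ge2$ be integers, and let $\varepsilon>0$. Let $H$ be a graph with at least one edge in which every ball of radius $\ell$ is $k$-colourable. If $A_H+\varepsilon D_H$ is positive semidefinite, then $e(H)\ge (k\varepsilon)^{-(2\ell+3)}$.*

*Proof.* All degrees and neighbourhoods are taken in $H$. Let $\operatorname{vol}(S)=\sum_{u\in S}d(u)$, and let $e(S,T)$ be the number of adjacent pairs in $S\times T$. Put
$$\langle S,T\rangle=\mathbf 1_S^{\mathsf T}(A_H+\varepsilon D_H)\mathbf 1_T=e(S,T)+\varepsilon\operatorname{vol}(S\cap T).$$
By Cauchy–Schwarz, $\langle S,T\rangle^2\le\langle S,S\rangle\langle T,T\rangle$. If $S$ is independent, then $\langle S,S\rangle=\varepsilon\operatorname{vol}(S)$. Therefore
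$$e(S,T)^2\le\varepsilon^2\operatorname{vol}(S)\operatorname{vol}(T)\qquad\text{for all independent sets } S,T. \tag{1}$$
For $T=V(H)$ we have $\langle S,T\rangle=(1+\varepsilon)\operatorname{vol}(S)$ and $\langle T,T\rangle=2(1+\varepsilon)e(H)$. So the same inequality gives
$$\operatorname{vol}(S)\le 2\varepsilon\, e(H)\qquad\text{for every independent set } S. \tag{2}$$

Let $v$ be a vertex of maximum degree $\Delta\ge1$, and put $g=(k\varepsilon)^{-2}$. We construct independent sets $S_0=\{v\},S_1,\dots,S_\ell$, with every vertex of $S_i$ within distance $i$ of $v$.

Suppose that $S_i$ is given and $i<\ell$. Its neighbourhood $N(S_i)$ lies within distance $i+1\le\ell$ of $v$, so it is $k$-colourable. Since $e(S_i,N(S_i))=\operatorname{vol}(S_i)$, some colour class $S_{i+1}\subseteq N(S_i)$ has $e(S_i,S_{i+1})\ge\operatorname{vol}(S_i)/k$. By (1),
$$\operatorname{vol}(S_{i+1})\ge g\operatorname{vol}(S_i).$$

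Thus $\operatorname{vol}(S_i)\ge g^i\Delta$ for all $i\le \ell$. As $S_1\subseteq N(v)$, we have $g\Delta\le\operatorname{vol}(S_1)\le\Delta^2$, so $\Delta\ge g$. Now (2) gives
$$k\varepsilon\, e(H)\ \ge\ \operatorname{vol}(S_\ell)\ \ge\ g^{\ell+1}\ =\ (k\varepsilon)^{-(2\ell+2)}. \qquad\blacksquare$$

Inequalities (1) and (2) are degree-weighted forms of standard estimates; in particular, (2) is a version of Hoffman's ratio bound. The idea of growing independent sets outwards from a vertex goes back to [EFRS], as do the next lemma and the idea of its proof.

**Lemma 3** (Erdős, Faudree, Rousseau and Schelp). *Let $r\ge3$ and $\ell=\lfloor (r-1)/2\rfloor$. In a $C_r$-free graph, every ball of radius $\ell$ is $2(r-2)$-colourable.*

*Proof.* Take a breadth-first search tree rooted at the centre of the ball, with levels $L_0,L_1,\dots$. Order each level from left to right in a plane drawing of the tree, so that the descendants of any vertex form an interval in each later level.

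Fix $1\le i\le\ell$. We claim that $L_i$ contains no increasing path with $r-2$ edges. Suppose that $P$ is such a path. Let $w\in L_{i-h}$ be the deepest common ancestor of its vertices, so that $1\le h\le\ell$. The children of $w$ divide the descendants of $w$ in $L_i$ into intervals. By the choice of $w$, some edge of $P$ joins two different intervals.

Since $1\le r-2h\le r-2$, this edge lies in a subpath $Q$ of $P$ with exactly $r-2h$ edges. As $Q$ is increasing, its ends lie in different intervals. The tree path between them therefore passes through $w$, has $2h$ edges, and meets $L_i$ only at its ends. Together with $Q$ it forms a $C_r$, which proves the claim.

Colour each vertex of $L_i$ by the number of edges in a longest increasing path in $L_i$ that ends there. This is a proper colouring of $L_i$ with colours $0,\dots,r-3$. Every edge lies within a level or joins consecutive levels. So one palette for the even levels and another for the odd levels suffice. $\blacksquare$

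**Proof of the lower bound.** Assume that $m\ge1$. Write $r=2\ell+1$ and $k=2(r-2)$. Take any $\varepsilon>4\operatorname{sp}(G)/m$, and let $H$ be given by Lemma 1. Since $H$ is $C_r$-free, Lemmas 2 and 3 give
$$m\ge e(H)\ge(k\varepsilon)^{-(r+2)}.$$
Hence $\varepsilon\ge m^{-1/(r+2)}/k$. Letting $\varepsilon$ decrease to $4\operatorname{sp}(G)/m$, we obtain $\operatorname{sp}(G)\ge m^{(r+1)/(r+2)}/(4k)$. $\blacksquare$

## 3. Tightness

Both [GJS] and [BJS] quote tightness from [AK]. We include a direct proof for completeness. It is the natural extension to odd cycles of Kopparty's construction of triangle-free Cayley graphs [K], and we claim no novelty for it. Put $\gamma=(r+1)/(r+2)$.

Let $q\ge2$ be a power of two, and let $\chi:\mathbb F_q\to\{\pm1\}$ be a nontrivial additive character. Let $G_q$ be the Cayley graph on $\mathbb F_q^{\,r}$ with connection set
$$\{\,x\cdot(y,y^2,\dots,y^r)\ :\ x,y\in\mathbb F_q,\ \chi(x)=-1,\ y\ne0\,\}.$$
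These vectors are nonzero, and their first two coordinates determine $x$ and $y$. So $G_q$ is regular of degree $q(q-1)/2$, and its number of edges is
$$m_q=q^{r+1}(q-1)/4\ \ge\ q^{r+2}/8.$$

**The graph $G_q$ is $C_r$-free.** An $r$-cycle would give a relation $\sum_{i=1}^r x_i\,(y_i,\dots,y_i^r)=0$ with all $\chi(x_i)=-1$ and all $y_i\neq0$. By the Vandermonde determinant, the vectors $(y,\dots,y^r)$ for at most $r$ distinct nonzero values of $y$ are linearly independent. Grouping equal values of $y_i$, we deduce that $\sum_i x_i=0$. This is impossible, because $\chi(\sum_i x_i)=(-1)^r=-1$.

**The graph $G_q$ has small surplus.** The characters $u\mapsto\chi(a\cdot u)$, for $a\in\mathbb F_q^{\,r}$, form an eigenbasis of its adjacency matrix. Writing $P_a(y)=a_1y+\dots+a_ry^r$, the eigenvalue belonging to $a$ is
$$\sum_{y\ne0}\sum_{x\in\mathbb F_q}\frac{1-\chi(x)}2\,\chi\bigl(xP_a(y)\bigr)=\frac q2\Bigl(\#\{y\ne0:P_a(y)=0\}-\#\{y\ne0:P_a(y)=1\}\Bigr).$$
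This is at least $-rq/2$, since $P_a-1$ is a nonzero polynomial of degree at most $r$. Maximising over vectors $z$ with entries $\pm1$, we get
$$\operatorname{sp}(G_q)=\max_z\Bigl(-\tfrac14z^{\mathsf T}A_{G_q}z\Bigr)\le \frac{rq^{r+1}}8\le r\,m_q^{\gamma}.$$

**Arbitrary $m$.** Let $G_1$ be a single edge, so that $m_1=1$ and $\operatorname{sp}(G_1)\le rm_1^\gamma$. Then $2\le m_{2q}/m_q\le2^{r+3}$ for $q=1,2,4,\dots$.

Build a disjoint union with exactly $m$ edges by repeatedly adding the largest $G_q$ that still fits. Each $G_q$ is used fewer than $2^{r+3}$ times. The union is $C_r$-free, and surplus is additive over disjoint unions. So its surplus is at most
$$2^{r+3}r\sum_{q:\,m_q\le m}m_q^\gamma=O_r(m^\gamma).$$
This completes the proof of the Theorem. $\blacksquare$

## 4. Remarks

**The constant.** For odd $r$, the clique $K_{r-1}$ is $C_r$-free. It has $m\le2^{r+2}$ edges and surplus $m/(2(r-2))\le m^{\gamma}/(r-2)$. So $1/(8(r-2))$ is within a factor of $8$ of the best constant that is valid for all $m$.

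**Even cycles.** The proof in [BJS] also recovers the bound of [AKS] for even $r$. Lemma 1 does so too, with the help of the Bondy–Simonovits theorem [BS]: for even $r\ge4$, an $n$-vertex $C_r$-free graph has average degree $O_r(n^{2/r})$.

Take $\varepsilon>4\operatorname{sp}(G)/m$, and let $H$ be given by Lemma 1. Delete its isolated vertices, and suppose that it then has $n$ vertices and average degree $\bar d$. For a vertex $v$ and an independent set $T\subseteq N(v)$, apply Cauchy–Schwarz for the form $A_H+\varepsilon D_H$ to the vectors $\mathbf 1_{\{v\}}$ and $\sum_{u\in T}\mathbf 1_{\{u\}}/d(u)$. This gives
$$\sum_{u\in T}\frac1{d(u)}\le\varepsilon^2d(v).$$
By Lemma 3, each $N(v)$ splits into at most $k=2(r-2)$ independent sets. Summing over these sets and over all $v$ gives $n\le k\varepsilon^2n\bar d$. The Bondy–Simonovits theorem gives $\bar d^{\,(r+2)/2}=O_r(n\bar d)=O_r(m)$. Hence $\varepsilon\ge(k\bar d)^{-1/2}=\Omega_r(m^{-1/(r+2)})$, and so $\operatorname{sp}(G)=\Omega_r(m^{(r+1)/(r+2)})$.
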